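\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{Analytic ranks, Landau-Siegel zeros and power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{11M20, 11F66, 11N05}
\keywords{Landau-Siegel zeros, analytic ranks, ranks of Jacobians, power sums, Frobenius congruence}

\begin{document}

\begin{abstract}
Bui, Pratt and Zaharescu proved that if $\psi$ is an odd quadratic character of large conductor $D$, then either $L(1,\psi)\geq(\log D)^{-50}$, or the Jacobians $J_0(q)$ satisfy strong rank estimates for primes $q$ of the size of a large power of $D$. Since the work of OpenAI on Landau-Siegel zeros, the first alternative is known to hold always. We give a short, self-contained proof of this fact, and hence of their theorem. The proof compares the size of a single power sum with its divisibility, and dispenses with the zero estimates used in earlier arguments.
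\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $q$ be prime and let $S_2^*(q)$ be the set of weight two newforms of level $q$. For $f\in S_2^*(q)$, write $r_f$ for the order of $L(f,s)$ at the central point. The $L$-function of the modular Jacobian $J_0(q)$ is the product of the $L(f,s)$, so the Birch and Swinnerton-Dyer conjecture predicts that $J_0(q)$ has rank $\sum_f r_f$. The sign of the functional equation forces $r_f\geq 1$ for about half of the forms. According to Brumer \cite{Br} and Murty \cite{Mur}, this should account for asymptotically all of the rank.

Iwaniec and Sarnak \cite{IS} found that sufficiently strong nonvanishing results for this family would eliminate Landau-Siegel zeros. Bui, Pratt and Zaharescu went the opposite way, and extracted information about ranks from a small value of $L(1,\psi)$. Our purpose is to give a simple proof of their main result \cite[Theorem 1.1]{BPZ}.

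\begin{theorem}\label{thm:main}
For every odd, real, primitive character $\psi$ of sufficiently large conductor $D$, at least one of these statements is true.

\noindent\emph{(A)} $L(1,\psi)\geq(\log D)^{-50}$.

\noindent\emph{(B)} If $C\geq 750$ is fixed and $q\in[D^{750},D^C]$ is prime, then, on writing $\delta=\frac{\log\log\log q}{\log\log q}$,
\[
\frac{\operatorname{rank}J_0(q)}{\dim J_0(q)}=\frac12+O(\sqrt\delta)\qquad\text{when }\psi(q)=1,
\]
and
\[
\frac12+O(\delta)\leq\frac{\operatorname{rank}J_0(q)}{\dim J_0(q)}\leq 1+O(\sqrt\delta)\qquad\text{when }\psi(q)=-1.
\]
\end{theorem}

They derive this from a quantitative statement \cite[Theorem 1.2]{BPZ}, which we prove as well. Let $\Pi_r(q)$ be the proportion of $f\in S_2^*(q)$ with $r_f\leq r$.

\begin{theorem}\label{thm:quant}
Fix $C\geq750$ and $\eps>0$. With $\psi$ as in Theorem \ref{thm:main} and $q\in[D^{750},D^C]$ prime, put
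\[
\eta=L(1,\psi)\log D,\qquad E=L(1,\psi)(\log q)^{45+\eps}+L(1,\psi)^2(\log q)^{56+\eps}.
\]
If $\psi(q)=1$, then $\Pi_1(q)=1+O_\eps(E)+O_A((\log q)^{-A})$. If $\psi(q)=-1$ and $\eta=o(1)$, then
\[
\Pi_2(q)=1+O_\eps(E)+O\Big(\frac{\log\log(1/\eta)}{\log(1/\eta)}\Big).
\]
\end{theorem}

The original proofs evaluate mollified moments by means of the Petersson formula, Voronoi summation and the delta method, and they also call on subconvexity and the Gross-Zagier theorem. We obtain both theorems at once from the following bound.

\begin{theorem}\label{thm:L}
Every real primitive character $\psi$ of sufficiently large conductor $D$ satisfies
\[
L(1,\psi)\geq\frac{1}{750\log D}.
\]
\end{theorem}

The novelty lies in the proof of Theorem \ref{thm:L}, not in its statement. In October 2026 OpenAI \cite{OAI} excluded Landau-Siegel zeros, and this gives $L(1,\psi)\gg1/\log D$ by a theorem of Hecke. The method shows that not too many primes have $\psi(p)=-1$. Its existing versions rest on a \emph{zero estimate}, which says that no polynomial of a prescribed shape vanishes on a prescribed set of points. OpenAI use polynomial interpolation over a biquadratic field (see Banks \cite{Ba1}), and Kerr \cite{Ke} uses a theorem of Masser. Green \cite{Gre} stays in the quadratic field by introducing derivatives, and there are related arguments of Barreto, van Dijk and Pollack. Our description of these works follows \cite{Ba2,Gra,Guo}.

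The simplest proof we know is the one presented by Granville \cite[Section 4 and Corollary 3]{Gra}; Guo \cite{Guo} gives a close relative. One forms a matrix of derivatives of monomials at quadratic integers, and shows that it has full rank by counting zeros with multiplicity modulo an auxiliary inert prime. One then row-reduces a maximal minor for each $p$, and sums the resulting exponents over a triangle of monomials.

The proof below has no derivatives, no auxiliary prime and no determinant to estimate. We study a single power sum, namely the first one that does not vanish, and the zero estimate gives way to the invertibility of a Vandermonde matrix. What makes this possible is the order in which we list the sums. A monomial $X^aY^b$ is given a weight of the form $ae^{b/s}$, where \cite{Ba2,Gra} have a linear weight $a+Hb$. With $M$ points, Vandermonde bounds the weight of the first nonzero sum by $M$. For a linear weight this is far too weak, but for ours it gives $b\leq s\log M$, which is all that is needed. The price is a poorer constant, since Granville has $1/5-o(1)$ in place of $1/750$.

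The other ideas are borrowed. From \cite{OAI} and its successors we take the Frobenius congruence, the passage from $X^a$ to $X^{a-jp}(X^p-Y)^j$, and the comparison of size with divisibility. Our indeterminate $t$ does the job of $\sqrt2$ in \cite{OAI,Ke} and of a root of unity in \cite{Ba2}, and our measure of size extends one in \cite{Guo}. The pigeonhole step is the classical one from the Prouhet-Tarry problem \cite[\S21.9]{HW}; Kerr also applies the pigeonhole principle, to the coefficients of an auxiliary polynomial. Forcing many sums to vanish and examining the first survivor is the pattern of Gelfond's method in transcendence theory. The final passage from primes to $L(1,\psi)$ is standard, and is made as in \cite{Gra}.

\medskip
\noindent\textbf{Remark.} We prove Theorem \ref{thm:main} by showing that (A) always holds. This implies the dichotomy, but it gives no unconditional information about the rank of $J_0(q)$.

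\section{Set up and main propositions}

From now on $\psi$ is a real primitive character of conductor $D\geq3$, of either parity, and $d=\psi(-1)D$. Then $d$ is not a square, and $\psi(p)$ is the Legendre symbol $(d/p)$ for every odd prime $p$ \cite[Chapter 5]{Da}. The only facts we quote about the distribution of primes are the estimates of Chebyshev and Mertens \cite[Theorems 414 and 425]{HW},
\begin{equation}\label{eq:CM}
\sum_{p\leq y}\log p\ll y,\qquad\sum_{p\leq y}\frac{\log p}{p}=\log y+O(1)\qquad(y\geq2).
\end{equation}
Let $z\geq D$ be an integer exceeding a large absolute constant. For the main theorems we shall take $z=D$. All implied constants below are absolute and effective.

\subsection{The power sums}

We work in the integral domain $\cR=\mathbb{Z}[\sqrt d][t]$. Each $F\in\cR$ can be written uniquely as $\sum_i(g_i+h_i\sqrt d)t^i$ with integers $g_i,h_i$, which we call its \emph{coordinates}. Set
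\[
\|F\|=\sum_i\big(|g_i|+|h_i|\sqrt D\big),
\]
so that $\|F+G\|\leq\|F\|+\|G\|$ and $\|FG\|\leq\|F\|\,\|G\|$.

Let $\cU$ be the set of polynomials
\[
u=\sum_{i=1}^{30}u_it^i,\qquad u_i=g_i+h_i\sqrt d,\qquad 1\leq g_i,h_i\leq z^4,
\]
and write $\overline{u}_i=g_i-h_i\sqrt d$. Then $|\cU|=z^{240}$, and $\|\overline{u}_i\|\leq\|u\|\leq60z^{9/2}\leq z^5$.

By a \emph{pair} $(a,\bb)$ we mean an integer $a\geq1$ together with a vector $\bb\in\mathbb{Z}_{\geq0}^{30}$. We write $|\bb|=b_1+\dots+b_{30}$ and $\overline{u}^{\,\bb}=\overline{u}_1^{\,b_1}\cdots\overline{u}_{30}^{\,b_{30}}$. For a function $c:\cU\to\{-1,0,1\}$, define the power sum
\[
S_c(a,\bb)=\sum_{u\in\cU}c(u)\,u^a\,\overline{u}^{\,\bb}\in\cR.
\]
Trivially,
\begin{equation}\label{eq:size}
\deg S_c(a,\bb)\leq30a,\qquad\|S_c(a,\bb)\|\leq z^{240+5a+5|\bb|}.
\end{equation}

\subsection{Main propositions}

The \emph{weight} of a pair is
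\[
w(a,\bb)=a\exp\big(|\bb|/z^6\big).
\]
We call a pair \emph{leading} for $c$ if $S_c$ is nonzero at that pair and zero at every pair of strictly smaller weight.

\begin{proposition}\label{prop:exist}
Some function $c:\cU\to\{-1,0,1\}$ has a leading pair $(a,\bb)$ with
\[
z^9<a\leq z^{240}\qquad\text{and}\qquad|\bb|<z^7.
\]
\end{proposition}

\begin{proposition}\label{prop:div}
Let $(a,\bb)$ be leading for $c$, and let $p>a/z^6$ be an odd prime with $\psi(p)=-1$. Then $p^{\lceil a/p\rceil-1}$ divides every coordinate of $S_c(a,\bb)$.
\end{proposition}

The exponents are chosen with the following in mind. The leading sum has size at most about $z^{5a}$. If nearly all primes had $\psi(p)=-1$, it would have a divisor of size about $z^{6a}$.

\section{Auxiliary lemmas}

We need two standard facts. One is the Frobenius congruence.

\begin{lemma}\label{lem:frob}
If $p$ is an odd prime with $\psi(p)=-1$, then for every $u\in\cU$,
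\[
u^p\equiv\sum_{i=1}^{30}\overline{u}_it^{ip}\pmod{p\cR}.
\]
\end{lemma}
\begin{proof}
Modulo $p$, the $p$th power map is a ring homomorphism fixing the integers. By Euler's criterion it sends $\sqrt d$ to $d^{(p-1)/2}\sqrt d\equiv-\sqrt d$.
\end{proof}

The other concerns $(1\star\psi)(n)=\sum_{m\mid n}\psi(m)$. This function is nonnegative, since it is multiplicative and $1+\psi(p)+\dots+\psi(p)^k\geq0$.

\begin{lemma}\label{lem:hyp}
For $y\geq x\geq1$,
\[
\sum_{x<n\leq y}\frac{(1\star\psi)(n)}{n}=L(1,\psi)\log\frac yx+O\big(Dx^{-1/2}\big).
\]
\end{lemma}
\begin{proof}
The sum of $\psi$ over any interval is at most $D$ in absolute value, and therefore $\sum_{m>Y}\psi(m)/m\ll D/Y$. For $X\geq1$ it follows that
\begin{align*}
\sum_{n\leq X}(1\star\psi)(n)&=\sum_{m\leq\sqrt X}\psi(m)\Big\lfloor\frac Xm\Big\rfloor+\sum_{k\leq\sqrt X}\ \sum_{\sqrt X<m\leq X/k}\psi(m)\\
&=XL(1,\psi)+O\big(D\sqrt X\big).
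\end{align*}
Now sum by parts.
\end{proof}

\section{The power sums - Finding a leading pair}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Call a pair \emph{small} if $a\leq z^9$ and $|\bb|<z^7$. There are at most $z^9(z^7)^{30}=z^{219}$ small pairs. By \eqref{eq:size}, the value of $S_c$ at a small pair is determined by $O(z^9)$ coordinates, each of absolute value at most $\exp(O(z^9\log z))$. Hence, as $c$ varies, the list of values of $S_c$ at all the small pairs has at most
\[
\exp\big(O(z^{219}\cdot z^9\cdot z^9\log z)\big)=\exp\big(O(z^{237}\log z)\big)
\]
possibilities. There are $2^{z^{240}}$ functions $\cU\to\{0,1\}$, so two of them give the same list. Their difference is a nonzero function $c:\cU\to\{-1,0,1\}$ for which $S_c$ vanishes at every small pair.

The elements of $\cU$ are distinct nonzero elements of an integral domain, so the Vandermonde matrix $(u^a)$, with $u\in\cU$ and $1\leq a\leq z^{240}$, is nonsingular. Thus $S_c(a,\mathbf{0})\neq0$ for some $a\leq z^{240}$. Only finitely many pairs have weight at most $z^{240}$, so $c$ has a leading pair $(a,\bb)$, and
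\[
a\exp\big(|\bb|/z^6\big)\leq z^{240}.
\]
This gives $a\leq z^{240}$ and $|\bb|\leq240z^6\log z<z^7$. A leading pair cannot be small, and so $a>z^9$.
\end{proof}

\section{The power sums - Divisibility}

\begin{proof}[Proof of Proposition \ref{prop:div}]
Put $j=\lceil a/p\rceil-1$, so that $0\leq jp<a$, and put $u^*=\sum_i\overline{u}_it^{ip}$. The binomial theorem gives
\[
\sum_{u\in\cU}c(u)\,(u^p-u^*)^j\,u^{a-jp}\,\overline{u}^{\,\bb}
=\sum_{\ell=0}^{j}(-1)^\ell\binom j\ell\sum_{u\in\cU}c(u)\,u^{a-\ell p}\,(u^*)^\ell\,\overline{u}^{\,\bb}.
\]
The left side lies in $p^j\cR$ by Lemma \ref{lem:frob}, and the term $\ell=0$ on the right is $S_c(a,\bb)$. It is therefore enough to show that the terms with $1\leq\ell\leq j$ vanish.

Now $(u^*)^\ell$ is a homogeneous polynomial of degree $\ell$ in $\overline{u}_1,\dots,\overline{u}_{30}$, whose coefficients lie in $\mathbb{Z}[t]$ and do not depend on $u$. So the $\ell$th term is a $\mathbb{Z}[t]$-linear combination of sums $S_c(a-\ell p,\bb')$ with $a-\ell p\geq1$ and $|\bb'|=|\bb|+\ell$. Since $p>a/z^6$,
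\[
\frac{w(a-\ell p,\bb')}{w(a,\bb)}=\Big(1-\frac{\ell p}{a}\Big)\exp\Big(\frac{\ell}{z^6}\Big)\leq\exp\Big(\frac{\ell}{z^6}-\frac{\ell p}{a}\Big)<1.
\]
All these sums are zero, because $(a,\bb)$ is leading.
\end{proof}

\section{Proofs of the main theorems}

The two statements about ranks come first.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:quant} assuming Theorem \ref{thm:L}]
For large $D$ we have $1/(750\log D)\geq(\log D)^{-50}$. So (A) holds, and Theorem \ref{thm:main} follows.

If $q\geq D^{750}$, then $E\geq L(1,\psi)\log q\geq1$. As $\Pi_r(q)$ lies in $[0,1]$, we get $|\Pi_r(q)-1|\leq E$ for every $r$, whatever the value of $\psi(q)$. This contains both parts of Theorem \ref{thm:quant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Take $c$ and $(a,\bb)$ from Proposition \ref{prop:exist}, and let $x=a/z^6$. Then $x>z^3$, so the primes $p>x$ are odd and do not divide $D$. Some coordinate of $S_c(a,\bb)$ is a nonzero integer. Comparing its divisors from Proposition \ref{prop:div} with the bound \eqref{eq:size}, we find that
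\[
\sum_{\substack{x<p\leq a\\ \psi(p)=-1}}\Big(\frac ap-1\Big)\log p\leq(240+5a+5z^7)\log z=5a\log z+O(a),
\]
where we used $a>z^9$. Divide by $a$ and apply Chebyshev's estimate in \eqref{eq:CM} to get
\[
\sum_{\substack{x<p\leq a\\ \psi(p)=-1}}\frac{\log p}{p}\leq5\log z+O(1).
\]
By Mertens' estimate, the same sum over all primes in $(x,a]$ is $6\log z+O(1)$. Hence
\begin{equation}\label{eq:split}
\sum_{\substack{x<p\leq a\\ \psi(p)=1}}\frac{\log p}{p}\geq\log z-O(1).
\end{equation}

Now let $z=D$. Each prime in \eqref{eq:split} has $\log p\leq240\log D$ and $(1\star\psi)(p)=2$. Since $1\star\psi$ is nonnegative and $x>D^3$, Lemma \ref{lem:hyp} gives
\[
\log D-O(1)\leq120(\log D)\sum_{x<n\leq a}\frac{(1\star\psi)(n)}{n}=720L(1,\psi)(\log D)^2+O(1).
\]
For large $D$ this forces $L(1,\psi)\geq1/(750\log D)$.
\end{proof}

\noindent\textbf{Remark.} Although it is not needed above, \eqref{eq:split} also recovers the theorem of \cite{OAI}. If $\beta\in(0,1)$ is a zero of $L(s,\psi)$ and $X\geq3$, then a standard inequality \cite[Lemma 1]{Ke} states that
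\[
\sum_{\substack{p\leq X\\ \psi(p)=1}}\frac{\log p}{p}\ll\log D+(1-\beta)(\log X)^2.
\]
Taking $X=z^{240}$ and $z=D^K$, with $K$ a large fixed integer, we obtain $1-\beta\gg1/\log D$.

\begin{thebibliography}{99}

\bibitem{Ba1} W. D. Banks, \emph{On the OpenAI proof that Landau-Siegel zeros do not exist}, preprint (2026), arXiv:2610.15483.

\bibitem{Ba2} W. D. Banks, \emph{Landau-Siegel zeros over a base field and effective Brauer-Siegel}, preprint (2026), arXiv:2610.31402.

\bibitem{Br} A. Brumer, \emph{The rank of $J_0(N)$}, Ast\'erisque \textbf{228} (1995), 41--68.

\bibitem{BPZ} H. M. Bui, K. Pratt and A. Zaharescu, \emph{Analytic ranks of automorphic $L$-functions and Landau-Siegel zeros}, arXiv:2102.03087 (2021).

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 2nd ed., Graduate Texts in Mathematics \textbf{74}, Springer, New York, 1980.

\bibitem{Gra} A. Granville, \emph{Consequences of ``No Siegel zeros''}, preprint (2026), arXiv:2611.40179.

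\bibitem{Gre} Green, \emph{On Landau-Siegel zeros}, preprint (2026), as cited in \cite{Ba2}.

\bibitem{Guo} V. Z. Guo, \emph{An explicit elementary proof of no Landau-Siegel zeros}, preprint (2026), arXiv:2610.30476.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau-Siegel zeros}, Israel J. Math. \textbf{120} (2000), 155--177.

\bibitem{Ke} B. Kerr, \emph{A simpler proof that there are no Landau-Siegel zeros}, preprint (2026), arXiv:2610.21099.

\bibitem{Mur} M. R. Murty, \emph{The analytic rank of $J_0(N)(\mathbb{Q})$}, in: Number Theory (Halifax, 1994), CMS Conf. Proc. \textbf{15}, Amer. Math. Soc., 1995, 263--277.

\bibitem{OAI} OpenAI, \emph{Uniform exclusion of Landau-Siegel zeros}, preprint (October 1, 2026), \texttt{github.com/openai/math}.

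\end{thebibliography}

\end{document}
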